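\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand\WS{\texttt{WalkSAT}}
\newcommand\PHI{\boldsymbol\Phi}
\newcommand\vA{\boldsymbol A}
\newcommand\vB{\boldsymbol B}
\newcommand\vS{\boldsymbol S}
\newcommand\vR{\boldsymbol R}
\newcommand\vT{\boldsymbol T}
\newcommand\vs{\boldsymbol s}
\newcommand\vg{\boldsymbol g}
\newcommand\RR{\mathbb R}
\newcommand\pr{\mathbb P}
\newcommand\ex{\mathbb E}
\newcommand\eul{\mathrm e}
\newcommand\eps{\varepsilon}
\newcommand\cH{\mathcal H}
\newcommand\cN{\mathcal N}
\newcommand\whp{w.h.p.}
\newcommand\norm[1]{\|#1\|}
\newcommand\scal[2]{\langle #1,#2\rangle}

\title{WalkSAT is linear up to twice the XORSAT threshold}
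\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alekhnovich and Ben-Sasson [FOCS~2003, SICOMP~2007] proved that \WS\ solves random 3-SAT in linear time up to the pure literal threshold $1.63$.
Their proof rests on a linear potential function called a terminator.
They asked up to what clause/variable density terminators exist, and conjectured that this density exceeds the pure literal threshold.
We determine it for every clause length $k\geq3$: the terminator threshold is exactly twice the satisfiability threshold of random $k$-XORSAT.
Below the threshold there is even a terminator with bounded entries.
Consequently, \WS\ runs in linear time on random 3-SAT up to density $1.835$, from every initial assignment and under every rule for selecting violated clauses.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
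Local search is one of the most successful ways of satisfying random Boolean formulas, but rigorous results about it are scarce.
Its simplest form is the \WS\ algorithm of Papadimitriou~\cite{Pap} and Sch\"oning~\cite{Sch}.
\begin{quote}
As long as the current assignment violates a clause, select such a clause and flip one of its variables, chosen uniformly at random.
\end{quote}
The basic question is up to what density $\alpha$ of clauses per variable this walk solves a random $k$-SAT formula in linear time.

For $k=2$ Berenbrink, Coja-Oghlan, Cooper, G\"otte, Hintze and Zakharov~\cite{BCCGHZ} recently showed that it does so all the way to the satisfiability threshold.
For sufficiently large $k$ it does so up to a density of order $2^k/k$~\cite{COF}.
Neither result covers random 3-SAT, the standard benchmark.
There, experiments and physics heuristics place the transition from linear to exponential running time at $\alpha\approx2.7$~\cite{BHW,Parkes,SM}.
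The best rigorous bound, $\alpha<1.63$, was obtained by Alekhnovich and Ben-Sasson~\cite{AB} in 2003, and to our knowledge it has not been improved since.

Alekhnovich and Ben-Sasson introduced a certificate for fast termination, the {\em terminator}.
This is a real weighting of the variables under which the signed weights in each clause add up to at least one.
They built terminators from the pure literal rule, which on random 3-SAT breaks down at $\alpha\approx1.637$~\cite{BFU,Molloy}.
They also posed the problem of locating the {\em terminator threshold}, the largest density at which terminators exist, and conjectured that it lies above the pure literal threshold.

In this paper we find the terminator threshold for all $k\geq3$.
The conjecture is true, and the answer comes from a different problem: the solvability of random linear equations modulo two.

\subsection{The main results}
Fix $k\geq3$.
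Let $\PHI=\PHI_{n,m}$ be a $k$-CNF with $n$ variables and $m$ independent clauses.
Each clause consists of $k$ distinct, uniformly chosen variables with independent uniform signs.
We assume that $m\sim\alpha n$ for a fixed $\alpha>0$.
An event holds {\em with high probability} (`\whp') if its probability tends to one as $n\to\infty$.

The satisfiability threshold of random $k$-XORSAT~\cite{DGMMPR,DM,PS} is
\begin{align}\label{eq_beta}
\beta_k&=\frac{\lambda_k}{k(1-\eul^{-\lambda_k})^{k-1}},&&\mbox{where $\lambda_k>0$ solves}\quad\frac{\lambda(\eul^\lambda-1)}{\eul^\lambda-1-\lambda}=k.
\end{align}
We write $\vT$ for the number of flips that \WS\ performs.
The violated clause may be selected by any {\em selection rule}.
Such a rule may use the formula, the entire past of the walk and randomness of its own, but not the walk's future coin tosses.

\begin{theorem}\label{thm_main}
For all $k\geq3$ and $0<\alpha<2\beta_k$ there is $C>0$ such that \whp\ the formula $\PHI$ has the following property.
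For every initial assignment and every selection rule,
\begin{align*}
\ex[\vT\mid\PHI]&\leq Cn&&\mbox{and}&\pr[\vT>t\mid\PHI]&\leq\exp(-t/C)\quad\mbox{for all integers }t\geq Cn.
\end{align*}
\end{theorem}

To define terminators, associate with a $k$-CNF $\Phi$ the matrix $A=A(\Phi)$ with a row for each clause and a column for each variable.
The entry $A_{ax}$ is $1$ if clause $a$ contains the literal $x$, it is $-1$ if $a$ contains $\neg x$, and it is $0$ otherwise.
A {\em terminator} of $\Phi$ is a vector $w\in\RR^n$ such that $(Aw)_a\geq1$ for all clauses $a$.
Let $\vA=\vA_{n,m}=A(\PHI_{n,m})$.

\begin{theorem}\label{thm_term}
Let $k\geq3$.
\begin{enumerate}
\item[(i)] If $0<\alpha<2\beta_k$, then there is $C>0$ such that \whp\ $\PHI$ has a terminator $w$ with $\norm w_\infty\leq C$.
\item[(ii)] If $\alpha>2\beta_k$, then there is $\eps>0$ such that \whp\ every $w\in\RR^n$ satisfies $(\vA w)_a\leq0$ for more than $\eps n$ clauses $a$.
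In particular, $\PHI$ has no terminator \whp
\end{enumerate}
\end{theorem}

Thus the terminator threshold equals $2\beta_k$.
This is so whether one asks for any terminator at all or for one with $\norm w_1\norm w_\infty=O(n)$, which is the criterion for linear running time in~\cite{AB}.
The first few values, truncated to three decimals, compare as follows.
\begin{center}
\begin{tabular}{l|ccc}
$k$&3&4&5\\\hline
pure literal threshold&1.636&1.544&1.403\\
terminator threshold $2\beta_k$&1.835&1.953&1.984
\end{tabular}
\end{center}
As $k$ grows, the first row tends to $0$ and the second to $2$.

Theorem~\ref{thm_main} does not reach the experimental value $2.7$, and Theorem~\ref{thm_term}(ii) is not a lower bound on the running time.
It shows that no terminator can take us further, even if a small linear number of clauses are exempted.

Section~\ref{sec_strategy} reduces both theorems to two propositions and discusses related work.
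The propositions are proved in Sections~\ref{sec_halving} and~\ref{sec_solve}.

\subsection{Preliminaries and notation}
Assignments are vectors $\sigma\in\{-1,1\}^n$, with $1$ standing for `true'.
Hence $\sigma$ violates a clause $a$ if and only if $\sigma_x=-A_{ax}$ for all variables $x$ of $a$.
We write $\sigma^{(t)}$ for the assignment after $t$ flips, and $[m]=\{1,\ldots,m\}$.
Logarithms are natural, and $n$ is assumed to be sufficiently large.

We use the Chernoff bound for binomial and hypergeometric variables, Azuma's inequality and the bounded differences inequality~\cite[Chapter~2]{JLR}.
We also need the following form of the XORSAT threshold theorem.

\begin{theorem}[\cite{DGMMPR,DM,Molloy,PS}]\label{thm_xor}
Let $k\geq3$, $\beta>0$ and $\vB=\vA_{n,\lfloor\beta n\rfloor}$.
\begin{enumerate}
\item[(i)] If $\beta<\beta_k$, then \whp\ the rows of $\vB$ are linearly independent modulo two.
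\item[(ii)] If $\beta>\beta_k$, then there is $\delta>0$ such that \whp\ there is a set $S$ of rows whose non-zero entries lie in at most $|S|-\delta n$ columns.
\end{enumerate}
\end{theorem}

Part~(i) is equivalent to the satisfiability of random $k$-XORSAT below $\beta_k$; see also~\cite{CKKR}.
The set in part~(ii) is the 2-core of the underlying hypergraph.
Both parts carry over to the reals.
In case~(i) some maximal minor is odd, so the rows are independent over $\RR$.
In case~(ii) the real rank is at most $\lfloor\beta n\rfloor-\delta n$.
Note that $\beta_k\leq1$.

\section{Proof strategy}\label{sec_strategy}

\noindent
The terminators of~\cite{AB} are built layer by layer from the order in which the pure literal rule removes clauses.
Above the pure literal threshold the rule gets stuck on a sub-formula of linear size, and no such order exists.

We therefore do not construct a terminator.
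Instead we use the fact that negating all literals of a clause leaves the distribution of $\PHI$ unchanged.
This symmetry converts the $m$ linear inequalities, exactly, into about $m/2$ linear equations.
Theorem~\ref{thm_xor} tells us when these equations are solvable.
The main work is then to show that they have a {\em bounded} solution, for without a norm bound a terminator says nothing about the running time.

\subsection{Terminators and the running time}
We begin with the drift argument of~\cite{AB}, in the form that we need.

\begin{fact}\label{fact_drift}
Suppose that a $k$-CNF with $n$ variables has a terminator $w$ with $\norm w_\infty\leq C$, where $C\geq1$.
Then for every initial assignment and every selection rule we have $\ex[\vT]\leq kCn$, and $\pr[\vT>t]\leq\exp(-t/(32k^2C^2))$ for all integers $t\geq2kCn$.
\end{fact}
\begin{proof}
Let $X_t=\frac12\scal w{\sigma^{(t)}}$, so that $|X_t|\leq Cn/2$.
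Suppose that the violated clause $a$ is selected at time $t$.
Flipping its variable $x$ changes $X_t$ by $A_{ax}w_x$.
Given the past and $a$, the expected change is therefore $(Aw)_a/k\geq1/k$.
Hence
\[
Y_t=X_{\min\{t,\vT\}}-X_0-\min\{t,\vT\}/k
\]
is a submartingale with $Y_0=0$ and increments bounded by $2C$ in absolute value.
From $\ex[Y_t]\geq0$ we obtain $\ex[\min\{t,\vT\}]\leq kCn$, and the first claim follows as $t\to\infty$.
If $\vT>t\geq2kCn$, then $Y_t\leq Cn-t/k\leq-t/(2k)$.
Azuma's inequality gives the second claim.
\end{proof}

\subsection{From inequalities to equations}
The next proposition says that an inequality with a random direction acts like an equation that is imposed with probability $1/2$.
It is a form of the counting identity behind Lawrence's lopsided sets~\cite{BCDK,Lawrence}.
We give the short proof in Section~\ref{sec_halving}.

\begin{proposition}\label{prop_halving}
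Let $K\subseteq\RR^n$ be convex and let $h_1,\ldots,h_r:\RR^n\to\RR$ be affine functions.
Let $\vs\in\{-1,1\}^r$ and $\vS\subseteq[r]$ be uniformly random.
Then
\begin{align*}
\pr\big[\exists w\in K:\ \vs_ih_i(w)\geq0\mbox{ for all }i\in[r]\big]=\pr\big[\exists w\in K:\ h_i(w)=0\mbox{ for all }i\in\vS\big].
\end{align*}
\end{proposition}

No general position assumption is made, which matters because sparse matrices are highly degenerate.
The following consequence, also proved in Section~\ref{sec_halving}, explains the value $2\beta_k$.

\begin{corollary}\label{cor_halving}
Let $A$ be any real $m\times n$ matrix.
Let $q$ be the probability that the rows in a uniformly random subset of $[m]$ are linearly independent.
Obtain $A^{\vs}$ by multiplying the rows of $A$ by independent uniform signs.
Then
\begin{align*}
2q-1\leq\pr\big[\exists w\in\RR^n:\ (A^{\vs}w)_a\geq1\mbox{ for all }a\in[m]\big]\leq q.
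\end{align*}
\end{corollary}

\subsection{Bounded solutions}
Theorem~\ref{thm_xor} shows that below $\beta_k$ every real linear system with matrix $\vA_{n,\lfloor\beta n\rfloor}$ is solvable.
Cramer's rule only gives solutions of exponential size.
We show that solutions of bounded size exist at all densities below $\beta_k$.

\begin{proposition}\label{prop_solve}
For all $k\geq3$ and $0<\beta<\beta_k$ there is $C_0\geq1$ such that \whp\ the matrix $\vB=\vA_{n,\lfloor\beta n\rfloor}$ has the following property.
For every $g$ with $\norm g_\infty\leq1$ there is $w$ with $\vB w=g$ and $\norm w_\infty\leq C_0$.
\end{proposition}

The proof, in Section~\ref{sec_solve}, rules out approximate linear dependencies between the rows.
Expansion forces any such dependency to be spread over a linear number of rows.
Since the matrix has integer entries, it has few small singular values, so there are few essentially different dependencies.
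Deleting a small random fraction of the rows then destroys all of them.

\subsection{The terminator threshold}
One obstacle remains.
The inequality $(\vA w)_a\geq1$ is not symmetric, because negating the clause turns it into $(\vA w)_a\leq-1$ rather than $(\vA w)_a\leq1$.
The inequality $(\vA w)_a\geq0$ is symmetric.
We therefore demand a margin only on a small block of clauses at a time, and add up the resulting vectors.

\begin{proof}[Proof of Theorem~\ref{thm_term}(i)]
Pick $\beta$ and an integer $L$ such that $\frac\alpha2(1+1/L)<\beta<\beta_k$.
Let $C_0$ be the constant from Proposition~\ref{prop_solve}.
Partition $[m]$ into sets $J_1,\ldots,J_L$ of size at most $\lceil m/L\rceil$.
For $J=J_j$ consider the convex set
\[
K=\{w\in\RR^n:\ \norm w_\infty\leq C_0\mbox{ and }(\vA w)_a=1\mbox{ for all }a\in J\}.
\]
Multiplying the rows outside $J$ by independent uniform signs changes neither $K$ nor the distribution of $\vA$.
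We apply Proposition~\ref{prop_halving} given $\vA$, with $h_a(w)=(\vA w)_a$ for $a\notin J$, and average over $\vA$.
This yields
\begin{align}\label{eq_block}
\pr\big[\exists w\in K:\ (\vA w)_a\geq0\mbox{ for all }a\notin J\big]=\pr\big[\exists w\in K:\ (\vA w)_a=0\mbox{ for all }a\in\vS\big],
\end{align}
where $\vS\subseteq[m]\setminus J$ is uniformly random and independent of $\vA$.

By the Chernoff bound, \whp\ $|J\cup\vS|\leq(1+o(1))\frac\alpha2(1+1/L)n\leq\lfloor\beta n\rfloor$.
Given such a set $\vS$, the rows in $J\cup\vS$ are independent random rows, and we can pad them with further independent rows to a copy of $\vA_{n,\lfloor\beta n\rfloor}$.
Proposition~\ref{prop_solve} thus shows that the right-hand side of~\eqref{eq_block} is $1-o(1)$.

Since $L$ is fixed, \whp\ there are vectors $w^{(1)},\ldots,w^{(L)}$ with $\norm{w^{(j)}}_\infty\leq C_0$ such that $(\vA w^{(j)})_a=1$ for $a\in J_j$ and $(\vA w^{(j)})_a\geq0$ for $a\notin J_j$.
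Their sum is a terminator with entries at most $LC_0$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_term}(ii)]
Pick $\beta_k<\beta<\alpha/2$ and let $r=\lfloor\beta n\rfloor$.
By Theorem~\ref{thm_xor}(ii) the expected real rank of $\vA_{n,r}$ is at most $r-\delta n/2$.
Changing one row changes the rank by at most one.
By the bounded differences inequality, the rows of $\vA_{n,r}$ are therefore independent with probability at most $\eul^{-c_1n}$, for some $c_1>0$.

Let $0<\eps\leq\alpha/2-\beta$ and fix $J\subseteq[m]$ of size $\lfloor\eps n\rfloor$.
A uniformly random subset of $[m]\setminus J$ has fewer than $r$ elements with probability at most $\eul^{-c_2n}$, where $c_2>0$ does not depend on $\eps$.
Apply the upper bound of Corollary~\ref{cor_halving} to the rows outside $J$ and average over $\vA$.
It shows that the formula obtained by deleting the clauses in $J$ has a terminator with probability at most $\eul^{-c_1n}+\eul^{-c_2n}$.

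There are at most $\exp(\eps n\log(\eul\alpha/\eps)+o(n))$ sets $J$.
So for small enough $\eps$, \whp\ none of these formulas has a terminator.
But if $(\vA w)_a\leq0$ holds for at most $\eps n$ clauses, then a positive multiple of $w$ is a terminator of one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Combine Theorem~\ref{thm_term}(i) and Fact~\ref{fact_drift}.
\end{proof}

\subsection{Discussion}
The closest earlier work is~\cite{AB}, to which terminators and their use for bounding the running time are due.
In the SAT literature the vectors $w$ with $Aw\geq0$ are known as linear autarkies~\cite{Kullmann}.
Molloy's formulas~\cite{Molloy} show that the pure literal threshold is twice the density at which a random hypergraph acquires a 2-core.
Theorem~\ref{thm_term} has the same shape, with the appearance of a core replaced by the loss of full rank.

For rows in general position, the theorems of Wendel~\cite{Wendel} and Cover~\cite{Cover} place the threshold for randomly signed inequalities at $m/n=2$.
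Corollary~\ref{cor_halving} is a version of these results for arbitrary matrices.
The same sign symmetry is used in the average-case analysis of the simplex method~\cite{AM}.

The proof of Proposition~\ref{prop_solve} combines ideas from several areas.
Lemma~\ref{lem_spread} adapts the $\ell_1$-estimates for expanders from compressed sensing~\cite{BGIKS,GLR}.
Lemma~\ref{lem_lueck} is L\"uck's determinant argument~\cite{Lueck}.
Treating concentrated and spread vectors separately, with the help of nets, is standard in random matrix theory~\cite{RV}.

For $k=2$ the XORSAT threshold is $1/2$, and twice this value is the threshold up to which~\cite{BCCGHZ} establishes linear running time.
Yet Theorem~\ref{thm_term}(i) does not extend verbatim to $k=2$.
With probability bounded away from zero a random 2-CNF contains a pair of clauses $x\vee y$ and $\neg x\vee\neg y$, whose rows cancel.
For large $k$, on the other hand, the bound $2^k/(25k)$ of Coja-Oghlan and Frieze~\cite{COF} for the usual initial assignment and selection rule is far larger than $2\beta_k$.
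It is within a factor $O(\log^2k)$ of the density at which \WS\ was shown to stall in~\cite{COHH}.
In the worst case, \WS\ can be superpolynomial even on 3-CNFs with three occurrences per variable~\cite{GHJ}.

Although our existence proof is indirect, terminators are easy to find below the threshold.
Start from $v=0$ and, as long as $(\vA v)_a\leq0$ for some clause $a$, add row $a$ to $v$.
By Theorem~\ref{thm_term}(i) and the perceptron convergence theorem~\cite{Novikoff}, \whp\ this process reaches an integer terminator after at most $kC^2n$ updates.
Bounded terminators also apply to other algorithms.
The potential in Fact~\ref{fact_drift} keeps a positive drift if all variables of the selected clause are resampled, as in the Moser--Tardos algorithm.
It also does so if at each step, with a small enough constant probability, the random choice of a variable is replaced by a greedy one.

Two questions about random 3-SAT remain open.
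The first is to prove linear running time at some density above $2\beta_3$, which by Theorem~\ref{thm_term}(ii) calls for a different kind of argument.
The second is to prove that \WS\ needs exponential time at some density where the formula is satisfiable.

\section{Proof of Proposition~\ref{prop_halving}}\label{sec_halving}

\noindent
For a set $D\subseteq\RR^n$ let $\chi(D)=1$ if $D\neq\emptyset$, and let $\chi(\emptyset)=0$.
If $D$ is convex and $h$ is affine, then
\begin{align}\label{eq_euler}
\chi(D\cap\{h\geq0\})+\chi(D\cap\{h\leq0\})=\chi(D)+\chi(D\cap\{h=0\}).
\end{align}
Indeed, both sides equal $0$ if $D$ is empty, and both equal $2$ if $h$ has a zero in $D$.
In the remaining case $h$ has constant sign on $D$ by convexity, and both sides equal $1$.

Take $\vs$ and $\vS$ to be independent.
For $0\leq j\leq r$ let
\[
K_j=K\cap\bigcap_{i\leq j,\ i\in\vS}\{h_i=0\}\cap\bigcap_{i>j}\{\vs_ih_i\geq0\}.
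\]
Fix $j\geq1$ and condition on $(\vs_i)_{i>j}$ and on $\vS\cap[j-1]$.
Let $D$ be the convex set cut out of $K$ by the constraints that $K_{j-1}$ and $K_j$ have in common, namely those with index $i\neq j$.
Then $K_{j-1}$ equals $D\cap\{h_j\geq0\}$ or $D\cap\{h_j\leq0\}$, each with probability $1/2$.
Similarly, $K_j$ equals $D$ or $D\cap\{h_j=0\}$, each with probability $1/2$.
Hence~\eqref{eq_euler} gives $\ex[\chi(K_{j-1})]=\ex[\chi(K_j)]$.
It follows that $\ex[\chi(K_0)]=\ex[\chi(K_r)]$, which is the assertion.\qed

\begin{proof}[Proof of Corollary~\ref{cor_halving}]
Let $\mathcal T$ be the event in the statement.
Let $\vg\in\RR^m$ be a standard Gaussian vector independent of $\vs$, and let $\mathcal G$ be the event that some $w$ satisfies $(A^{\vs}w)_a\geq\vg_a$ for all $a$.
The vector $(\vs_a\vg_a)_a$ is again standard Gaussian and independent of $\vs$.
Therefore Proposition~\ref{prop_halving}, applied given $\vg$ with $K=\RR^n$ and $h_a(w)=(Aw)_a-\vg_a$, yields
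\begin{align*}
\pr[\mathcal G]=\pr\big[\exists w:\ \vs_ah_a(w)\geq0\mbox{ for all }a\big]=\pr\big[\exists w:\ (Aw)_a=\vg_a\mbox{ for all }a\in\vS\big]=q.
\end{align*}
The last equality holds because the equations are always solvable if the rows in $\vS$ are independent, and almost surely unsolvable otherwise.

Scaling $w$ shows that $\mathcal T\subseteq\mathcal G$, whence $\pr[\mathcal T]\leq q$.
If $\mathcal T$ fails, then by Gordan's theorem of the alternative there is a non-zero vector $p$ with non-negative entries such that $(A^{\vs})^\top p=0$.
We can choose $p$ as a function of $\vs$ alone.
The event $\mathcal G$ then implies $\scal p\vg\leq0$, which has conditional probability $1/2$.
Thus $q\leq\pr[\mathcal T]+(1-\pr[\mathcal T])/2$, which is the lower bound.
\end{proof}

\section{Proof of Proposition~\ref{prop_solve}}\label{sec_solve}

\noindent
By duality it will suffice to show that \whp\ $\norm{\vB^\top p}_1\geq\kappa\norm p_1$ for all $p$, with a constant $\kappa>0$.
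We first list the properties of the random matrix that we use.

In this section $B$ denotes an $m\times n$ matrix with $m\leq n$ in which every row has exactly $k$ non-zero entries, each equal to $\pm1$.
For a set $S$ of rows, let $N(S)$ be the set of columns in which some row of $S$ is non-zero.
Let $S^+\supseteq S$ be the set of rows that are non-zero in some column of $N(S)$.
For $p\in\RR^m$, let $p_S$ agree with $p$ on $S$ and vanish elsewhere.
Let $d_x$ be the number of non-zero entries in column $x$.

Set $D_k=\eul2^k(2k)^{5/4}$ and $\gamma_0=(2D_k)^{-4}$.
We call $B$ {\em tame} if it satisfies the following conditions.
\begin{description}
\item[T1] Every set $S$ of at most $\gamma_0n$ rows has $|N(S)|\geq(k-5/4)|S|$.
\item[T2] $\sum_xd_x^2\leq2k^2n$.
\item[T3] The rows of $B$ are linearly independent over $\RR$.
\end{description}

\begin{lemma}\label{lem_tame}
If $0<\beta<\beta_k$, then $\vA_{n,\lfloor\beta n\rfloor}$ is tame \whp
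\end{lemma}
\begin{proof}
Let $m=\lfloor\beta n\rfloor\leq n$.
Condition {\bf T3} follows from Theorem~\ref{thm_xor}(i).

For {\bf T1}, fix a set $S$ of $s\leq\gamma_0n$ rows and reveal its $ks$ variable occurrences one at a time.
Whatever the past, the next occurrence repeats an earlier variable with probability at most $ks/(n-k)\leq2ks/n\leq1$.
If $S$ violates {\bf T1}, then there are more than $5s/4$ repetitions, and there are at most $2^{ks}$ choices for their positions.
So the expected number of violating sets is at most
\begin{align*}
\sum_{1\leq s\leq\gamma_0n}\Big(\frac{\eul n}s\Big)^s2^{ks}\Big(\frac{2ks}n\Big)^{5s/4}=\sum_{1\leq s\leq\gamma_0n}\big(D_k(s/n)^{1/4}\big)^s.
\end{align*}
The $s$-th term is at most $2^{-s}$, and it tends to zero for each fixed $s$.
Hence the sum is $o(1)$.

For {\bf T2}, write $\sum_xd_x^2=km+2\sum_{a<b}|N(\{a\})\cap N(\{b\})|$.
Each summand on the right has mean $k^2/n$ and second moment at most $k^3/n$.
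The summands are pairwise independent, because the distribution of $|N(\{a\})\cap N(\{b\})|$ given row $a$ does not depend on that row.
Thus $\sum_xd_x^2$ has mean at most $(k+k^2)n$ and variance $O(n)$, and Chebyshev's inequality applies.
\end{proof}

The next lemma shows that an approximate dependency cannot be concentrated on few rows.
It is here that the gain from $k\geq3$ is used.

\begin{lemma}\label{lem_spread}
There is $\gamma=\gamma(k)\in(0,1)$ such that for every tame $B$, every $p\in\RR^m$ and every set $S$ of at most $\gamma n$ rows,
\begin{align*}
\norm{p_S}_1\leq2\norm{B^\top p}_1+\tfrac18\norm p_1.
\end{align*}
\end{lemma}
\begin{proof}
Suppose first that $|S|\leq\gamma_0n$.
For $x\in N(S)$ let $\mu_x=\max\{|p_a|:a\in S,\ B_{ax}\neq0\}$.
The triangle inequality gives
\[
|(B^\top p_S)_x|\geq2\mu_x-\sum_{a\in S:\,B_{ax}\neq0}|p_a|.
\]
Moreover, {\bf T1} yields
\[
\sum_{x\in N(S)}\mu_x=\int_0^\infty\big|N(\{a\in S:|p_a|>t\})\big|\,\mathrm dt\geq(k-5/4)\norm{p_S}_1.
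\]
Summing the first bound over $x\in N(S)$, we obtain
\begin{align}\label{eq_rip}
\norm{B^\top p_S}_1\geq(k-5/2)\norm{p_S}_1\geq\tfrac12\norm{p_S}_1.
\end{align}
The vector $B^\top p_S$ vanishes outside $N(S)$, and on $N(S)$ it agrees with $B^\top p-B^\top p_{S^+\setminus S}$.
Hence~\eqref{eq_rip} implies
\[
\tfrac12\norm{p_S}_1\leq\norm{B^\top p}_1+k\big(\norm{p_{S^+}}_1-\norm{p_S}_1\big).
\]
With $\Delta=2\norm{B^\top p}_1$ this rearranges to
\begin{align}\label{eq_contract}
\norm{p_S}_1-\Delta\leq\frac{2k}{2k+1}\big(\norm{p_{S^+}}_1-\Delta\big).
\end{align}

We now iterate~\eqref{eq_contract}.
Choose $\ell$ with $(2k/(2k+1))^\ell\leq1/8$, and set $S_0=S$ and $S_{j+1}=S_j^+$.
By {\bf T2} and the Cauchy--Schwarz inequality,
\[
|S_{j+1}|\leq\sum_{x\in N(S_j)}d_x\leq\sqrt{2k^3n|S_j|}.
\]
So there is $\gamma=\gamma(k)\in(0,1)$ such that $|S|\leq\gamma n$ implies $|S_j|\leq\gamma_0n$ for all $j<\ell$.
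Applying~\eqref{eq_contract} to $S_0,\ldots,S_{\ell-1}$ gives $\norm{p_S}_1-\Delta\leq\frac18\norm p_1$.
\end{proof}

Since $B$ has integer entries, the qualitative condition {\bf T3} has a quantitative consequence.

\begin{lemma}\label{lem_lueck}
If $B$ is tame and $0<\delta<1$, then at most $kn/\log(\delta^{-2})$ eigenvalues of $BB^\top$, counted with multiplicity, are smaller than $\delta^2$.
\end{lemma}
\begin{proof}
By {\bf T3} the determinant of $BB^\top$ is a positive integer.
The trace of $BB^\top$ is $km\leq kn$.
Let $\nu$ be the number of eigenvalues below $\delta^2$.
Using $\log y\leq y$ for the other eigenvalues, we find $0\leq\log\det(BB^\top)\leq\nu\log(\delta^2)+kn$.
\end{proof}

Together, the two lemmas show that the support of every approximate dependency nearly contains a set from a short list of large sets.

\begin{lemma}\label{lem_list}
For all $0<\rho\leq\gamma/4$ and $\eta>0$ there is $\kappa=\kappa(k,\rho,\eta)>0$ with the following property.
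For every tame $B$ there is a family $\cH$ of at most $\eul^{\eta n}$ sets of rows, each of size at least $\gamma n/2$, such that for every $p\neq0$ with $\norm{B^\top p}_1\leq\kappa\norm p_1$ some $H\in\cH$ satisfies
\[
|\{a\in H:p_a=0\}|\leq\rho n.
\]
\end{lemma}
\begin{proof}
Choose $0<\theta\leq\min\{\gamma/4,1/(k+1)\}$ so small that
\begin{align}\label{eq_theta}
(k+1)\theta\log\frac{\eul}{(k+1)\theta}+(k+2)\theta\log\Big(1+\frac{16}{\sqrt{\rho\theta}}\Big)\leq\eta.
\end{align}
Then set
\begin{align*}
\delta&=\exp(-k/(2\theta)),&\kappa&=\min\{1/16,\ \theta\delta\sqrt\rho/8\},&r&=\sqrt{\rho n}/4.
\end{align*}

We first define $\cH$.
Let $E\subseteq\RR^m$ be spanned by the eigenvectors of $BB^\top$ with eigenvalue below $\delta^2$.
Lemma~\ref{lem_lueck} gives $\dim E\leq\theta n$.
Let $\Pi$ be the orthogonal projection onto $E^\perp$, and let $M=(BB^\top)^{-1}\Pi B$.
Since $\Pi$ commutes with $BB^\top$, we have $MB^\top=\Pi$ and $MM^\top=(BB^\top)^{-1}\Pi$.
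In particular,
\begin{align}\label{eq_M}
\norm{Mz}_2\leq\norm z_2/\delta\qquad\mbox{for all }z\in\RR^n.
\end{align}
For a set $Q$ of at most $(k+1)\theta n$ columns consider the subspace
\[
E_Q=E+\{My:\ y\in\RR^n\mbox{ vanishes outside }Q\}.
\]
Its dimension is at most $(k+2)\theta n$.
By the usual volume bound, the Euclidean ball of radius $\sqrt{n/\theta}$ about the origin in $E_Q$ has an $r/2$-net of size at most $(1+16/\sqrt{\rho\theta})^{(k+2)\theta n}$.
Let $\cN$ be the union of these nets over all $Q$.
The number of sets $Q$ is at most $(\eul/((k+1)\theta))^{(k+1)\theta n}$, so~\eqref{eq_theta} gives $|\cN|\leq\eul^{\eta n}$.
For $u\in\cN$ let $H(u)=\{a:|u_a|\geq1/4\}$.
The family $\cH$ consists of those sets $H(u)$ that have at least $\gamma n/2$ elements.

Now let $p$ be as in the statement, scaled so that $\norm p_1=n$.
We claim that
\begin{align}\label{eq_many}
|\{a:|p_a|\geq1/2\}|>\gamma n.
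\end{align}
Otherwise, by Lemma~\ref{lem_spread} these entries would contribute at most $2\kappa n+n/8\leq n/4$ to $\norm p_1$.
The remaining entries contribute at most $m/2\leq n/2$, which contradicts $\norm p_1=n$.

Next we truncate $p$.
The set $S=\{a:|p_a|>1/\theta\}$ has at most $\theta n$ elements, and $p'=p-p_S$ satisfies $\norm{p'}_2^2\leq\norm{p'}_\infty\norm{p'}_1\leq n/\theta$.
Since $\norm{B^\top p}_1\leq\kappa n$, the set
\[
Q=N(S)\cup\{x:|(B^\top p)_x|>\kappa/\theta\}
\]
has at most $(k+1)\theta n$ elements.
Outside $Q$ the vectors $B^\top p'$ and $B^\top p$ agree, and their entries are at most $\kappa/\theta$ in absolute value.
Hence $B^\top p'=y+z$, where $y$ vanishes outside $Q$ and $\norm z_2\leq\kappa\sqrt n/\theta$.
Applying $M$, we obtain
\[
p'=(p'-\Pi p')+My+Mz.
\]
The first two terms lie in $E_Q$, while~\eqref{eq_M} gives $\norm{Mz}_2\leq\kappa\sqrt n/(\theta\delta)\leq r/2$.
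The orthogonal projection of $p'$ onto $E_Q$ is therefore within distance $r/2$ of $p'$, and its norm is at most $\sqrt{n/\theta}$.
So some $u\in\cN$ has $\norm{u-p'}_2\leq r$.
Consequently,
\begin{align}\label{eq_close}
|\{a:|u_a-p'_a|\geq1/4\}|\leq16r^2=\rho n.
\end{align}

By~\eqref{eq_many}, at least $(\gamma-\theta)n$ entries of $p'$ have absolute value at least $1/2$.
Thus~\eqref{eq_close} gives $|H(u)|\geq(\gamma-\theta-\rho)n\geq\gamma n/2$, and so $H(u)\in\cH$.
Finally, if $a\in H(u)$ and $p_a=0$, then $|u_a-p'_a|\geq1/4$.
By~\eqref{eq_close} there are at most $\rho n$ such rows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_solve}]
Pick $\beta<\beta'<\beta_k$ and let $\eps=\beta'-\beta$.
Let $\vB'=\vA_{n,\lfloor\beta'n\rfloor}$.
Independently of $\vB'$, choose a uniformly random set $\vR$ of $\lfloor\beta'n\rfloor-\lfloor\beta n\rfloor$ rows.
Deleting these rows from $\vB'$ leaves a matrix $\vB$ distributed as $\vA_{n,\lfloor\beta n\rfloor}$.

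By Lemma~\ref{lem_tame} the matrix $\vB'$ is tame \whp\ We condition on a tame outcome.
Let $\kappa$ and $\cH$ be given by Lemma~\ref{lem_list} for $\vB'$, with $\rho=\gamma\eps/4$ and $\eta=\gamma\eps/32$.
For $H\in\cH$ the variable $|H\cap\vR|$ is hypergeometric.
As $\beta'<1$, its mean is at least
\[
\frac{\gamma n}2\cdot\frac{\eps n-1}{\beta'n}\geq\frac{\gamma\eps n}2=2\rho n.
\]
The Chernoff bound therefore gives $\pr[|H\cap\vR|\leq\rho n]\leq\exp(-\gamma\eps n/16)$.
By the union bound, \whp\ all $H\in\cH$ satisfy $|H\cap\vR|>\rho n$.
In that case, Lemma~\ref{lem_list} shows that no non-zero vector $p$ that vanishes on $\vR$ can satisfy $\norm{{\vB'}^{\top}p}_1\leq\kappa\norm p_1$.
In other words, \whp
\begin{align}\label{eq_l1}
\norm{\vB^\top p}_1\geq\kappa\norm p_1\qquad\mbox{for all }p\in\RR^{\lfloor\beta n\rfloor}.
\end{align}

Assume~\eqref{eq_l1} and let $\norm g_\infty\leq1$.
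The set $D=\{\vB w:\norm w_\infty\leq1/\kappa\}$ is compact and convex, and for every $p$ we have
\[
\max_{y\in D}\scal py=\norm{\vB^\top p}_1/\kappa\geq\norm p_1\geq\scal pg.
\]
Hence no hyperplane strictly separates $g$ from $D$, and so $g\in D$.
This proves the proposition with $C_0=1/\kappa$.
\end{proof}

\end{document}
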